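\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\rE}{\mathrel{E}}
\newcommand{\rK}{\mathrel{K}}
\newcommand{\rP}{\mathrel{P}}
\newcommand{\rQ}{\mathrel{Q}}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\lek}{\le_{\mathcal{K}}}

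\begin{document}

\title{Modules, Acts, and Stability in Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03C45, 03C48, 03C05, 03C75, 08B05, 20M30}

\begin{abstract}
Recent stability theorems for non-elementary classes of algebras are concentrated in two settings: modules over a ring, and acts over a linearly ordered monoid. We prove that, among varieties, these are essentially the only settings in which stability is automatic. For a variety $\mathcal{V}$ in any finitary signature, all abstract elementary classes of $\mathcal{V}$-algebras are almost stable if and only if $\mathcal{V}$ is the varietal product of an affine variety and a linear unary variety with finitely many sorts. In every other variety, a single formula of $L_{\infty,\omega}$ defines arbitrary bipartite graphs. The same products are characterized by stability for $L_{\infty,\infty}$, and by an infinitary form of Cox's factoring property for traces of elementary submodels. The proofs are in ZFC and assume neither local finiteness, superstability, nor tameness.
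\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fisher and Baur~\cite{Baur}, every module has a stable first-order theory. Mustafin~\cite{Mustafin} showed that the same holds for all acts over a monoid $S$ exactly when $S$ is \emph{linearly ordered}, meaning that $s\in St$ or $t\in Ss$ for all $s,t\in S$. Mazari-Armida~\cite[Question 2.12]{MA} asked whether stability of modules persists in abstract elementary classes (AECs) with pure embeddings. Stability has since been proved for deconstructible classes~\cite{MT}, for Uniformly Stationary Kaplansky classes closed under pure extensions~\cite{Cox}, and for classes closed under pure submodules~\cite{BM}. A parallel theory has grown up for acts, and linear ordering is again the relevant hypothesis (\cite{CFKMR}, \cite{Cox}, \cite{FHM}).

Paolini and Shelah~\cite{PS} answered Mazari-Armida's question negatively, and introduced a form of stability suited to classes without amalgamation. An AEC $\cK$ is \textbf{almost $\boldsymbol{\lambda}$-stable} if, whenever $M\lek N$ and $|M|=\lambda$, at most $\lambda$ Galois types over $M$ are realized in $N$. It is \textbf{almost stable} if this holds for unboundedly many $\lambda$. Under the Amalgamation Property this is ordinary stability. They proved that tame AECs of modules are almost stable.

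Cox~\cite[Theorem 5.2]{Cox} derives stability for modules and for acts from a single criterion, about pushouts of traces of elementary submodels. The criterion makes sense in any variety of algebras, yet its verification uses additivity in one case and linear ordering in the other. This raises the question of which varieties force stability on all their AECs. We give a complete answer. Call a variety \textbf{decomposable} if it is the varietal product of an affine variety and a linear unary variety (Definition~\ref{def_decomposable}). Informally, each of its algebras is a module times an act over a linearly ordered monoid, where constants and finitely many sorts are allowed.

\begin{theorem}\label{thm_main}
For a variety $\cV$ in a finitary signature $\cL$ of any size, the following are equivalent:
\begin{enumerate}
\item\label{it_dec} $\cV$ is decomposable.
\item\label{it_aec} Every AEC of $\cV$-algebras is almost stable.
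\item\label{it_inf} For every set $\Delta$ of $L_{\infty,\infty}$-formulas there is a $\chi$ such that, whenever $\lambda^\chi=\lambda$, no member of $\cV$ realizes more than $\lambda$ many $\Delta$-types over a set of size $\lambda$.
\item\label{it_nip} No formula of $L_{\infty,\omega}$ has the Independence Property in $\cV$ (Section~\ref{sec_structure}).
\item\label{it_fact} $\cV$ has elementary factoring (Definition~\ref{def_factoring}).
\end{enumerate}
If they hold, an AEC of $\cV$-algebras with L\"owenheim-Skolem number $\kappa$ is almost $\lambda$-stable whenever $\lambda^{\beth_{(2^\kappa)^+}}=\lambda$. If they fail, some AEC of $\cV$-algebras with L\"owenheim-Skolem number $|\cL|$ is not almost $\lambda$-stable for any $\lambda\ge|\cL|$.
\end{theorem}

The main part is the structure theorem \eqref{it_nip}$\implies$\eqref{it_dec}. Decompositions of this kind were first obtained by McKenzie and Valeriote~\cite{MV} for decidable locally finite varieties. The closest earlier result is due to Hart, Starchenko and Valeriote~\cite{HSV}, building on~\cite{HV}: a variety that is superstable, or has few countable models, is the varietal product of an affine variety and a combinatorial one. Those hypotheses are not necessary for a decomposition, since they fail for the variety of abelian groups. First-order stability is necessary but not sufficient, by part~\eqref{cor_ex} below. Theorem~\ref{thm_main} identifies the exact condition.

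\begin{corollary}\label{cor_main}
\leavevmode
\begin{enumerate}
\item\label{cor_ap} In a decomposable variety, every AEC with amalgamation is stable at all sufficiently closed cardinals.
\item\label{cor_acts} A monoid $S$ is linearly ordered if and only if every AEC of $S$-acts is almost stable, if and only if every AEC of $S$-acts with amalgamation is stable.
\item\label{cor_ex} There is a variety in a countable signature whose members all have stable first-order theories, and which contains an AEC that is not almost stable.
\end{enumerate}
\end{corollary}

The structure theorem is proved in Section~\ref{sec_structure}, without forking or tame congruence theory. Its main tool is Lemma~\ref{lem_grid}, which turns the failure of an attempt to code graphs into an identity of the variety. Sections~\ref{sec_traces} and~\ref{sec_stability} prove the converse. There we count pushouts of traces as in~\cite{Cox}, after showing that these pushouts are elementary to any prescribed infinitary depth, and hence are strong submodels in any given AEC. This is why the tameness assumption of~\cite{PS} is not needed.

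We follow~\cite{BS} for universal algebra and~\cite{Baldwin} for AECs and Galois types. Algebras are nonempty, $|\cL|$ is the number of symbols plus $\aleph_0$, and $\lambda$ is always infinite. An \textbf{AEC of $\boldsymbol{\cV}$-algebras} is an AEC in the signature $\cL$ whose models lie in $\cV$. Its strong submodel relation $\lek$ is arbitrary, and its L\"owenheim-Skolem number is by convention at least $|\cL|$. A set is $\le\!\kappa$-\emph{closed} if all its subsets of size at most $\kappa$ are elements of it. In $\fN\prec H_\theta$, the regular cardinal $\theta$ is taken large enough for the objects under discussion.

\section{Decomposable varieties and elementary factoring}

\subsection{Decomposable varieties}

A variety is \textbf{abelian} if, for every term $t$, its members satisfy
\begin{equation}\label{eq_TC}
t(\bar a,\bar c)=t(\bar a,\bar d)\implies t(\bar e,\bar c)=t(\bar e,\bar d).
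\end{equation}
It is \textbf{strongly abelian} if they satisfy
\begin{equation}\label{eq_SA}
t(\bar a,\bar c)=t(\bar b,\bar d)\implies t(\bar e,\bar c)=t(\bar e,\bar d).
\end{equation}
It is \textbf{affine} if it is abelian and has a term $m$ satisfying $m(x,y,y)=x=m(y,y,x)$. The basic example is $R$-Mod, and every affine algebra is polynomially equivalent to a module. We use this in the following form.

\begin{fact}[see {\cite[Section II.13]{BS}}]\label{fact_affine}
Let $N$ belong to an affine variety and fix any element $0\in N$. Then $x+y:=m(x,0,y)$ makes $N$ an abelian group, $m(x,y,z)=x-y+z$, and every $n$-ary term operation is the sum of a group homomorphism $N^n\to N$ and a constant.
\end{fact}

A variety $\cU$ is \textbf{unary with $\boldsymbol{k}$ sorts} if there is a term $d(x_1,\dots,x_k)$ such that:
\begin{itemize}
\item each $A\in\cU$ can be identified with a product of sets $A_1\times\dots\times A_k$, on which $d$ takes its $i$-th coordinate from its $i$-th argument; and
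\item for each term $t(x_1,\dots,x_n)$ and each $i$ there are $r$ and $j$ such that, throughout $\cU$, the $i$-th coordinate of $t$ depends only on the $j$-th coordinate of $x_r$.
\end{itemize}
The maps $A_j\to A_i$ arising in the second clause are the \textbf{arrows} of $\cU$. They are natural in $A$, include the identities, and are closed under composition. An arrow is \textbf{constant} if it is constant in every member of $\cU$. We call $\cU$ \textbf{linear unary} if, in addition, for any nonconstant arrows $f,g$ with the same domain there is an arrow $h$ such that $f=hg$ throughout $\cU$ or $g=hf$ throughout $\cU$. For example, $S$-Act is linear unary with one sort when $S$ is linearly ordered.

\begin{definition}\label{def_decomposable}
A variety $\cV$ is the \textbf{varietal product} of its subvarieties $\cA$ and $\cU$ if some binary term is the first projection on $\cA$ and the second projection on $\cU$, and every member of $\cV$ is isomorphic to $A\times U$ for some $A\in\cA$ and $U\in\cU$. It is \textbf{decomposable} if this holds with $\cA$ affine and $\cU$ linear unary. Either factor may be trivial.
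\end{definition}

Because of the binary term, every subalgebra of such an $A\times U$ is a product of subalgebras, and homomorphisms between such products act coordinatewise. Similarly, subalgebras and homomorphisms in $\cU$ correspond to those of the $k$-sorted algebra $A_1\sqcup\dots\sqcup A_k$ whose operations are the arrows.

\subsection{Elementary factoring}

Fix a cardinal $\kappa\ge|\cL|$. In this subsection and in Sections~\ref{sec_traces} and~\ref{sec_stability}, a \emph{tuple} has at most $\kappa$ entries, and is reindexed by $\kappa$ when convenient. Define $(N,w)\equiv_\alpha(N',w')$ by recursion on the ordinal $\alpha$. It holds if $w$ and $w'$ satisfy the same atomic formulas and, for each $\beta<\alpha$ and each tuple $z$ from $N$, there is a tuple $z'$ from $N'$ with $(N,w,z)\equiv_\beta(N',w',z')$, and vice versa. We write $w\equiv_\alpha w'$ when $N=N'$ is understood. Equivalent tuples satisfy the same $L_{\infty,\kappa^+}$-formulas of quantifier rank at most $\alpha$. By induction, $\equiv_\alpha$ has at most $\beth_{\alpha+1}(\kappa)$ classes.

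A subalgebra $X\subseteq N$ is \textbf{$\boldsymbol{(\kappa,\alpha)}$-elementary} if for all $y\in X^\kappa$ and $z\in N^\kappa$ there is a $z'\in X^\kappa$ with $(N,y,z)\equiv_\alpha(N,y,z')$. In that case an induction on $\beta\le\alpha$ gives
\begin{equation}\label{eq_TV}
(X,y)\equiv_\beta(N,y)\quad\text{for all }y\in X^\kappa.
\end{equation}

\begin{definition}\label{def_factoring}
A variety $\cV$ has \textbf{elementary factoring} if for every $\kappa\ge|\cL|$, every ordinal $\alpha$ and every $N\in\cV$, there is a set $p\supseteq\cL\cup\{\cL,N\}$ of size at most $\beth_{\alpha+1}(\kappa)$ with the following property. Suppose $\fW,\fN\prec H_\theta$ are $\le\!\kappa$-closed and include $p$, and let $W:=\fW\cap N$ and $B:=\fN\cap N$. If $W\in\fN$, then the subalgebra generated by $W\cup B$ is a pushout in $\cV$ of $W\supseteq W\cap B\subseteq B$, and is $(\kappa,\alpha)$-elementary in $N$.
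\end{definition}

In the notation of~\cite{Cox}, this says that the map $f/^{\cV}\fN$ is a $(\kappa,\alpha)$-elementary embedding when $f$ is the trace inclusion $W\subseteq N$.

\section{Varieties without the Independence Property}\label{sec_structure}

A formula $\varphi(\bar x,y)$, with $\bar x$ finite, has the \textbf{Independence Property in $\boldsymbol{\cV}$} if for all sets $I,J$ and every $\Gamma\subseteq I\times J$ there are $A\in\cV$ and $\bar a_i,b_j$ in $A$ such that
\[
A\models\varphi(\bar a_i,b_j)\iff(i,j)\in\Gamma.
\]

\begin{theorem}\label{thm_structure}
If no formula of $L_{|\cL|^+,\omega}$ has the Independence Property in $\cV$, then $\cV$ is decomposable.
\end{theorem}

Throughout this section $\cV$ satisfies the hypothesis of Theorem~\ref{thm_structure}, and all formulas belong to $L_{|\cL|^+,\omega}$. The hypothesis passes to subvarieties.

\subsection{Rectangles and grids}

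The first lemma is a standard argument with direct powers; compare~\cite{Palyutin} and~\cite{BMcK}.

\begin{lemma}\label{lem_rect}
Let $\varphi(\bar x,y)$ be a conjunction of equations, possibly preceded by an existential quantifier. If $A\in\cV$ satisfies $\varphi(\bar a,b)$, $\varphi(\bar a',b)$ and $\varphi(\bar a',b')$, then it satisfies $\varphi(\bar a,b')$. In particular, $\cV$ is abelian.
\end{lemma}

\begin{proof}
Suppose $\varphi(\bar a,b')$ fails, and let $\Gamma\subseteq I\times J$. In $A^I$, let $\bar a_i$ be $\bar a$ at coordinate $i$ and $\bar a'$ elsewhere. Let $b_j$ be $b$ at the coordinates $i$ with $(i,j)\in\Gamma$, and $b'$ elsewhere. Since $\varphi$ is evaluated coordinatewise, $\varphi(\bar a_i,b_j)$ holds exactly when $(i,j)\in\Gamma$. So $\varphi$ has the Independence Property, a contradiction.

Now take $\varphi(\bar u\bar v,y)$ to be $t(y,\bar u)=t(y,\bar v)$, which always holds when $\bar u=\bar v$. We conclude that if it holds for one value of $y$, it holds for all. Changing one variable at a time gives \eqref{eq_TC}.
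\end{proof}

Let $\pi(u,x,y,o)$ be a conjunction of equations such that $\cV\models\pi(x,x,x,x)$. Given $\Gamma\subseteq I\times J$ with $0\notin I\cup J$, let
\[
\Gamma^+:=\Gamma\cup(I\times\{0\})\cup(\{0\}\times J)\cup\{(0,0)\}.
\]
The \textbf{grid algebra} $G_\pi(\Gamma)\in\cV$ is presented by generators $z_{ij}$ and relations $\pi(z_{ij},z_{i0},z_{0j},z_{00})$, for $(i,j)\in\Gamma^+$. We say that $z_{ij}$ is in row $i$ and column $j$. An element $u\in G_\pi(\Gamma)$ \textbf{fills the hole} $(i,j)\in(I\times J)\setminus\Gamma$ if $\pi(u,z_{i0},z_{0j},z_{00})$ holds. Note that if $(i,j)$ is a hole, then every generator lies outside row $i$ or outside column $j$.

\begin{lemma}\label{lem_grid}
Let $\delta(u)$ be built from equations using conjunctions, disjunctions and existential quantifiers. Suppose that, for every $\Gamma$, each element of $G_\pi(\Gamma)$ that fills a hole satisfies $\delta$. Then the generator $z$ of the free algebra $F(z)$ of $\cV$ satisfies $\delta$.
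\end{lemma}

\begin{proof}
Suppose not. Sending every generator to $z$ defines a homomorphism $G_\pi(\Gamma)\to F(z)$, and homomorphisms preserve $\delta$. So no generator of $G_\pi(\Gamma)$ satisfies $\delta$. Hence
\[
G_\pi(\Gamma)\models\exists u\,\big(\pi(u,z_{i0},z_{0j},z_{00})\wedge\neg\delta(u)\big)\iff(i,j)\in\Gamma .
\]
This is the Independence Property, with $\bar a_i=(z_{i0},z_{00})$ and $b_j=z_{0j}$.
\end{proof}

\subsection{Two congruences}

This subsection uses only that $\cV$ is abelian. A term $g(x,\bar v)$ \textbf{identifies} $a$ and $b$ (in the variable $x$) if $g(a,\bar c)=g(b,\bar c)$ for some $\bar c$, or equivalently for all $\bar c$. Otherwise it \textbf{separates} them. The \textbf{kernel} of a set of such terms is the relation of being identified by all of them. A kernel is an equivalence relation on each member of $\cV$, defined by a fixed conjunction of equations. In particular it is preserved by homomorphisms.

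Call a term $h(x,y,\bar v)$ \textbf{cancelling} if $\cV\models h(x,x,\bar v)=h(y,y,\bar v)$. Let $\boldsymbol{E}$ be the kernel, in the variable $x$, of the set of cancelling terms. Call a term $g(x,\bar v)$ \textbf{null} if $g(a,\bar c)\rE g(b,\bar c)$ for all $a,b,\bar c$ in all members of $\cV$. Let $\boldsymbol{K}$ be the kernel of the set of null terms. For such $h$ and $g$, and any term $f$, the term $h(f(x,\bar u),f(y,\bar u),\bar v)$ is cancelling and $g(f(x,\bar u),\bar v)$ is null. So $E$ and $K$ are congruences.

\begin{lemma}\label{lem_chain}
For every term $t(\bar x,\bar y)$ there are finitely many terms $p_\ell(w,\bar v)$, and tuples of terms $\bar v_\ell$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{ch_a} $\cV\models p_\ell\big(t(\bar x,\bar y),\bar v_\ell(\bar x,\bar y,\bar z)\big)=t(\bar x,\bar z)$ for each $\ell$; and
\item\label{ch_b} if $t(\bar a,\bar c)\ne t(\bar b,\bar c)$ in a member of $\cV$, then some $p_\ell$ separates these two elements.
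\end{enumerate}
\end{lemma}

\begin{proof}
Work in the free algebra on $\bar x,\bar x',\bar y,\bar z$. Its quotients are abelian, so the congruence generated by the pair $t(\bar x,\bar y)$, $t(\bar x',\bar y)$ relates $t(\bar x,\bar z)$ to $t(\bar x',\bar z)$. The last two elements are therefore joined by a finite chain whose links have the form
\[
\big\{\,p_\ell(t(\bar x,\bar y),\bar w_\ell),\ p_\ell(t(\bar x',\bar y),\bar w_\ell)\,\big\},
\]
with $\bar w_\ell$ from the free algebra. Substituting $\bar x$ for $\bar x'$ collapses every link, so every member of the chain becomes $t(\bar x,\bar z)$. This gives \ref{ch_a}. For \ref{ch_b}, evaluate $\bar x,\bar x',\bar y,\bar z$ at $\bar a,\bar b,\bar c,\bar c$. The ends of the chain stay distinct, so some link does not collapse.
\end{proof}

\begin{lemma}\label{lem_E}
The following hold in every $A\in\cV$.
\begin{enumerate}
\item\label{E_strong} If $t(\bar a,\bar c)=t(\bar b,\bar d)$ and $\bar c\rE\bar d$ coordinatewise, then $t(\bar e,\bar c)=t(\bar e,\bar d)$ for all $\bar e$.
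\item\label{E_cancel} If $h$ is cancelling and $h(a,c,\bar e)\rE h(b,c,\bar e)$, then $h(a,c,\bar e)=h(b,c,\bar e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{E_strong}: take $p_\ell$ and $\bar v_\ell$ from Lemma~\ref{lem_chain}, and fix a variable $y_s$ of $\bar y$. In the left side of \ref{ch_a}, rename $y_s$ as $x$ inside $t$, and as $y$ inside $\bar v_\ell$. The result is cancelling, because the right side of \ref{ch_a} does not involve $y_s$. Changing $\bar c$ to $\bar d$ one coordinate at a time, we see that each $p_\ell$ identifies $t(\bar b,\bar c)$ with $t(\bar b,\bar d)=t(\bar a,\bar c)$. By \ref{ch_b}, $t(\bar b,\bar c)=t(\bar a,\bar c)=t(\bar b,\bar d)$. Now apply \eqref{eq_TC}.

Part \ref{E_cancel}: since $A$ and $A/E$ are abelian, we may assume $c=a$. Apply Lemma~\ref{lem_chain} to $h$, with its second variable as $\bar y$, and suppress $\bar e$ from the notation. By \ref{ch_a},
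\[
p_\ell\big(h(b,a),\bar v_\ell(b,a,a)\big)=p_\ell\big(h(b,b),\bar v_\ell(b,b,a)\big).
\]
Also $h(b,a)\rE h(a,a)=h(b,b)$. By Part \ref{E_strong}, each $p_\ell$ identifies $h(b,a)$ with $h(a,a)$. So they are equal by \ref{ch_b}.
\end{proof}

\subsection{Splitting off the affine factor}

\begin{lemma}\label{lem_malcev}
There is a term $m$ such that $m(x,y,y)\rE x\rE m(y,y,x)$ throughout $\cV$.
\end{lemma}

\begin{proof}
Let $\varphi(xy,z)$ be the formula
\[
\exists w\bigwedge_{h\text{ cancelling}}h(w,z,\bar v)=h(x,y,\bar v),
\]
where every entry of $\bar v$ is $y$. In the free algebra on $x,y,z$, the instances $\varphi(xy,y)$, $\varphi(yy,y)$ and $\varphi(yy,z)$ hold, with witnesses $x$, $y$ and $z$. By Lemma~\ref{lem_rect}, $\varphi(xy,z)$ has a witness $m(x,y,z)$. So each cancelling $h$ satisfies the identity $h(m(x,y,z),z,\bar v)=h(x,y,\bar v)$. Setting $z=y$ shows that $h$ identifies $m(x,y,y)$ with $x$. Setting $x=y$, and using $h(y,y,\bar v)=h(z,z,\bar v)$, shows that $h$ identifies $m(y,y,z)$ with $z$.
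\end{proof}

\begin{lemma}\label{lem_meet}
In every member of $\cV$, the congruence $E\cap K$ is equality.
\end{lemma}

\begin{proof}
Call a term \emph{blind} if, in each of its variables and in every member of $\cV$, it identifies all pairs in $E\cap K$. Let $\delta(u)$ say that $u$ is a value of some blind term, and let $\pi(u,x,y,o)$ be $u\rE m(x,o,y)$. We check the hypothesis of Lemma~\ref{lem_grid}.

Suppose $u$ fills the hole $(i,j)$, and write $u=t(\bar z)$ as a term in the generators. By Lemma~\ref{lem_malcev}, any assignment of values to the generators that is constant on each column respects the defining relations. The resulting homomorphism sends $u$ to an element $E$-related to the value of column $j$.

Fix a variable $z_{i'j'}$ of $t$ with $j'\ne j$. Let $g(x,y)$ be obtained from $t$ by putting $x$ for the variables in column $j'$, and $y$ for all others. Then $g(x,y)\rE y$ throughout $\cV$, so $g$ is null. If $(a,b)\in E\cap K$, it follows that $g(a,a)=g(b,a)$. By Lemma~\ref{lem_E}\eqref{E_strong}, $t$ identifies $a$ and $b$ in the single variable $z_{i'j'}$. The same argument with rows handles the variables with $i'\neq i$. So $t$ is blind.

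By Lemma~\ref{lem_grid}, $\cV$ satisfies an identity $z=t(u_1(z),\dots,u_n(z))$ with $t$ blind. If $(a,b)$ lies in the congruence $E\cap K$, so does each $(u_r(a),u_r(b))$. Hence $a=b$.
\end{proof}

\begin{lemma}\label{lem_product}
$\cV$ is the varietal product of an affine variety and a strongly abelian variety.
\end{lemma}

\begin{proof}
Let $\cA$ be the subvariety on which $K$ relates all pairs, and $\cU$ the subvariety on which $E$ does. By Lemma~\ref{lem_meet}, $E$ is equality on members of $\cA$. So $\cA$ is affine, by Lemma~\ref{lem_malcev}. By Lemma~\ref{lem_E}\eqref{E_strong}, $\cU$ is strongly abelian.

Let $A\in\cV$. Then $A/E\in\cA$ by the definition of null terms. If $g$ is null and $h$ is cancelling, then $g(h(x,y,\bar v),\bar v')$ is cancelling, and changing $x$ does not change its $E$-class. By Lemma~\ref{lem_E}\eqref{E_cancel}, it does not depend on $x$. Thus $h(a,c,\bar e)\rK h(b,c,\bar e)$ always holds, which means that $A/K\in\cU$.

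The formula $\exists w\,(w\rK x\wedge w\rE y)$ defines a reflexive relation, which by Lemma~\ref{lem_rect} is symmetric. Apply this in the algebra presented by generators $x,y,w$ and the relations $w\rK x$ and $w\rE y$. We obtain a term $s$ such that, throughout $\cV$,
\[
c\rK a\ \text{ and }\ c\rE b\quad\implies\quad s(a,b,c)\rK b\ \text{ and }\ s(a,b,c)\rE a.
\]
In $\cA$ we may take $c=b$, and get $s(a,b,b)=a$. In $\cU$, where $K$ is equality, we may take $c=a$, and get $s(a,b,a)=b=s(b,b,b)$. Then \eqref{eq_SA} gives $s(a,b,b)=s(a,b,a)=b$. So $s(x,y,y)$ is the first projection on $\cA$ and the second on $\cU$. This term shows that the natural map $A\to A/E\times A/K$ is onto, and Lemma~\ref{lem_meet} shows that it is injective.
\end{proof}

\subsection{The strongly abelian factor}

By Lemma~\ref{lem_product}, we may assume for the rest of this section that $\cV$ is strongly abelian and nontrivial. We must show that it is linear unary.

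\begin{lemma}\label{lem_kernels}
For any two kernels $P$ and $Q$ there is a term $d$ such that, throughout $\cV$, we have $d(x,x)=x$ and
\[
a\rP b\implies d(a,c)\rQ d(b,c),\qquad\qquad a\rQ b\implies d(c,a)\rP d(c,b).
\]
\end{lemma}

\begin{proof}
Let $R$ be the equivalence relation generated by $P\cup Q$. It is defined by a formula of the kind allowed in Lemma~\ref{lem_grid}. Call a variable of a term \emph{$Q$-inert} if, throughout $\cV$, changing that variable within an $R$-class never changes the $Q$-class of the value. Define \emph{$P$-inert} likewise. Let
\[
\delta(u):=\bigvee_t\ \exists u_1\dots u_n\ \Big(u=t(u_1,\dots,u_n)\wedge\bigwedge_r u\rR u_r\Big),
\]
where $t$ ranges over the terms in which each variable is $P$-inert or $Q$-inert. Let $\pi(u,x,y,o)$ be $u\rP x\wedge u\rQ y$. The relations of $G_\pi(\Gamma)$ then say that each row lies in one $P$-class and each column lies in one $Q$-class.

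Suppose $u=t(\bar z)$ fills the hole $(i,j)$. All generators are $R$-related to $z_{00}$, and so is $u$. We claim that each variable $z_{i'j'}$ of $t$ with $j'\ne j$ is $Q$-inert. It suffices to consider a change from $a$ to $b$ where $a\rP b$ or $a\rQ b$.
\begin{itemize}
\item If $a\rP b$, assign $b$ to column $j'$ and $a$ to all other generators.
\item If $a\rQ b$, assign $b$ to row $i'$ and $a$ to all other generators.
\end{itemize}
In either case the assignment respects the defining relations. Since $u\rQ z_{0j}$, it sends $u$ into the $Q$-class of $a$. So does the constant assignment with value $a$. Hence, for each term $g$ in the set defining $Q$, the term $g(t(\bar z),\bar v)$ has the same value under these two assignments. By \eqref{eq_SA}, it identifies $a$ and $b$ in the variable $z_{i'j'}$. This proves the claim. Symmetrically, the variables with $i'\ne i$ are $P$-inert. So $u$ satisfies $\delta$.

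Lemma~\ref{lem_grid} now yields such a term $t$, and unary terms $u_r$, for which $z=t(u_1(z),\dots,u_n(z))$ and $z\rR u_r(z)$ hold throughout $\cV$. In particular each $u_r$ preserves $R$. Obtain $d(x,y)$ from $t$ by substituting $u_r(x)$ for the $r$-th variable if that variable is $Q$-inert, and $u_r(y)$ otherwise.
\end{proof}

Let $\BB$ be the set of binary terms $e$ with $e(x,x)=x$, modulo the identities of $\cV$. For $e\in\BB$, let $\sim_e$ be the kernel of $e$ in its first variable, and put $(\neg e)(x,y):=e(y,x)$. Applying \eqref{eq_SA} to $e(e(a,b),e(a,b))=e(a,b)$ gives
\[
a\sim_e e(a,b)\sim_{\neg e}b.
\]
If $a\sim_e b$ and $a\sim_{\neg e}b$, then $a=e(a,a)=e(b,b)=b$. So each $A\in\cV$ is, as a set, the product of $A/{\sim_e}$ and $A/{\sim_{\neg e}}$, and $e$ takes one coordinate from each argument.

Every $f\in\BB$ acts coordinatewise on this product. Indeed, $a\sim_e b$ gives $e(f(a,a),c)=e(f(b,b),c)$, so by \eqref{eq_SA} $f$ preserves $\sim_e$ in each variable; and likewise for $\sim_{\neg e}$. Thus $f$ splits each of the two factors further. By induction, any $n$ members of $\BB$ split every $A$ into $2^n$ factors, in such a way that each of the $n$ terms takes a fixed set of coordinates from $x$ and the rest from $y$. It follows that $\BB$ is a Boolean algebra, with
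\[
(e\wedge f)(x,y)=e(f(x,y),y),\qquad 0(x,y)=y,\qquad 1(x,y)=x,
\]
and that $a\sim_e b$ means that $a$ and $b$ agree on the coordinates that $e$ takes from $x$. This is an action of $\BB$ in the sense of Bergman~\cite{Bergman}.

\begin{lemma}\label{lem_finite}
$\BB$ is finite.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq_sep}
\text{for all ideals $I,J$ there is a $d$ with }\ d\wedge J\subseteq I\ \text{ and }\ \neg d\wedge I\subseteq J.
\end{equation}
Take $d$ from Lemma~\ref{lem_kernels}, applied to $P=\bigcap_{e\in I}{\sim_e}$ and $Q=\bigcap_{f\in J}{\sim_f}$. Let $f\in J$. Then $a\rP b$ implies $a\sim_{d\wedge f}b$ throughout $\cV$. By first-order compactness, there is a single $e\in I$ such that $a\sim_e b$ implies $a\sim_{d\wedge f}b$. In the free algebra on $x,y$ we therefore have $x\sim_{d\wedge f}e(x,y)\sim_{\neg e}y$. So $x\sim_g y$ for $g:=d\wedge f\wedge\neg e$, which says that $g=0$. Hence $d\wedge f\le e$, and $d\wedge f\in I$. The other inclusion is symmetric.

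Property \eqref{eq_sep} passes to quotients of $\BB$, by taking preimages of ideals. In a Boolean algebra with this property, every subset $S$ of an antichain has an upper bound $d_S$ disjoint from the rest of the antichain: let $I$ and $J$ be generated by $S$ and its complement.

Suppose $\BB$ is infinite. Choose an antichain $\{e_n:n<\omega\}$ and ultrafilters $U_n\ni e_n$. The homomorphism $\BB\to\wp(\omega)$ given by $e\mapsto\{n:e\in U_n\}$ is onto, because of the elements $d_S$. So $\wp(\omega)/\mathrm{fin}$ satisfies \eqref{eq_sep}. It has an antichain of size $2^{\aleph_0}$, so it has at least $2^{2^{\aleph_0}}$ elements. This is absurd.
\end{proof}

Let $e_1,\dots,e_k$ be the atoms of $\BB$. Each $A\in\cV$ is the product of the sets $A_i:=A/{\sim_{e_i}}$, and a composite $d^*(x_1,\dots,x_k)$ of the $e_i$ takes its $i$-th coordinate from $x_i$. The next lemma completes the proof of Theorem~\ref{thm_structure}.

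\begin{lemma}\label{lem_unary}
$\cV$ is linear unary with respect to $d^*$.
\end{lemma}

\begin{proof}
We first observe:
\begin{equation}\label{eq_comparable}
\text{if two kernels both contain $\sim_{e_i}$, then one of them contains the other throughout $\cV$.}
\end{equation}
Call them $P$ and $Q$, and take $d\in\BB$ from Lemma~\ref{lem_kernels}. Since $e_i$ is an atom, $e_i\le d$ or $e_i\le\neg d$. In the first case $a\rP b$ implies $a\sim_{e_i}d(a,a)\rQ d(b,a)\sim_{e_i}b$, so $P\subseteq Q$. In the second case $Q\subseteq P$.

Fix a term $t(x_1,\dots,x_n)$ and an $i\le k$. Let $t'$ result from substituting $d^*(x_{r1},\dots,x_{rk})$ for each $x_r$, and let $s:=e_i(t',o)$ with $o$ a new variable. To see that $\cV$ is unary, it suffices to show that $s$ depends on at most one of the variables $x_{rj}$. Suppose it depends on two of them, $x$ and $x'$.

Apply Lemma~\ref{lem_chain} to $s$, with $x$ as $\bar x$ and all other variables as $\bar y$. By \ref{ch_a} and \eqref{eq_SA}, each $p_\ell$ identifies any two values of $s$ that have the same $x$. By \ref{ch_b}, some $p_\ell$ separates two values of $s$ whose arguments differ only at $x$. For this $\ell$, let $P$ be the kernel of $p_\ell(e_i(w,o),\bar v)$ in the variable $w$. Then $P$ contains $\sim_{e_i}$, and the $P$-class of $t'$ depends on $x$ but not on $x'$. Symmetrically, there is a kernel $Q$ containing $\sim_{e_i}$ such that the $Q$-class of $t'$ depends on $x'$ but not on $x$. This contradicts \eqref{eq_comparable}.

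For linearity, let $f$ and $g$ be nonconstant arrows with domain sort $j$. The relations $f(a_j)=f(b_j)$ and $g(a_j)=g(b_j)$ are kernels containing $\sim_{e_j}$. By \eqref{eq_comparable} we may assume that the first implies the second throughout $\cV$. Let $F$ be free on $x,y$. On each sort of $F$, take the equivalence relation generated by the pairs $(hf(x_j),hf(y_j))$, where $h$ ranges over arrows into that sort. These relations are compatible with the arrows, so their product is a congruence of $F$. The quotient belongs to $\cV$ and satisfies $f(x_j)=f(y_j)$, so it satisfies $g(x_j)=g(y_j)$. But $g(x_j)\ne g(y_j)$ in $F$, since $g$ is nonconstant. So $g(x_j)$ occurs in a generating pair; that is, it equals $hf(x_j)$ or $hf(y_j)$ for some $h$. Substituting $x$ for $y$ shows that $g=hf$ throughout $\cV$.
\end{proof}

\section{Pushouts and elementary submodels}\label{sec_traces}

\begin{theorem}\label{thm_factoring}
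Every decomposable variety has elementary factoring.
\end{theorem}

Fix $\kappa$, $\alpha$ and $N$, and let $\chi:=\beth_{\alpha+1}(\kappa)$. We put into $p$ all ordinals up to and including $\chi$, the decomposition of $N$, and the further parameters named below. Traces, generated subalgebras and homomorphisms then all split along the two factors of $N$. Tuples that are $\equiv_\alpha$-equivalent in each factor are equivalent in the product. So it suffices to treat the affine and linear unary cases separately. Let $\fW,\fN,W,B$ be as in Definition~\ref{def_factoring}, and let $X$ be the subalgebra generated by $W\cup B$.

\subsection{The affine case}

The next lemma is a combinatorial form of Shelah's quantifier elimination for modules in infinitary logic~\cite{Shelah}. We need the extra control given by the set $T$. A \emph{coset} here is a coset of an arbitrary subgroup.

\begin{lemma}\label{lem_cosets}
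Let $G$ be an abelian group, $\mu$ an infinite cardinal, and $\cC$ a family of at most $\mu$ cosets in $G\times G$. There are a family $\cD$ of cosets in $G\times G$ and a set $T\subseteq G$, both of size at most $2^\mu$, with the following property.

Suppose $w,w'\in G$ lie in the first projections of the same members of $\cD$, and $z\in G$. Then there is a $D\in\cD$ containing $(w,z)$ such that, whenever $(w',z')\in D$, there is a $t\in T$ for which $(w,z)$ and $(w',z'+t)$ lie in the same members of $\cC$.
\end{lemma}

\begin{proof}
Take a $\le\!\mu$-closed $\fM\prec H_\theta$ of size $2^\mu$ with $\cC\cup\{G\}\subseteq\fM$. Let $\cD$ consist of the cosets in $G\times G$ that are elements of $\fM$, and let $T:=\fM\cap G$. Let $\cH$ be the set of subgroups underlying the members of $\cC$. For $g\in G\times G$ put
\[
\cH(g):=\{H\in\cH: g+H\in\fM\},\qquad D(g):=\bigcap_{H\in\cH(g)}(g+H),
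\]
where the empty intersection is $G\times G$. By closure of $\fM$, $D(g)\in\cD$.

We show that $D:=D(g)$ works for $g:=(w,z)$. Suppose $g':=(w',z')\in D$. Since $w'$ is in the projection of $D(g')$, so is $w$. Choose $g''\in D(g')$ with first coordinate $w$, and let $v:=g-g''\in\{0\}\times G$.

Recursively choose $v_i\in\fM\cap D(v)\cap(\{0\}\times G)$, for $i<\mu^+$, such that $v_i-v_j\notin H$ whenever $j<i$ and $H\in\cH\setminus\cH(v)$. This is possible by elementarity: at each stage the parameters of the requirement lie in $\fM$, and $v$ itself meets it. Put $t_i:=v_i-v_0\in\{0\}\times T$. Then $t_i\in H$ for all $H\in\cH(v)$, and the $t_i$ are pairwise incongruent modulo every other $H\in\cH$.

Let $C\in\cC$ be a coset of $H$. There are three cases.
\begin{itemize}
\item $H\in\cH(g)$. Then $g$, $g'$ and $g''$ are congruent modulo $H$. So $v\in H$, $H\in\cH(v)$, and $g'+t_i\in g+H$ for all $i$.
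\item $H\notin\cH(g)$ and $H\in\cH(v)$. Then $H\notin\cH(g')$, since otherwise $g+H=(g'+H)+(v+H)\in\fM$. As $C\in\fM$ and $t_i\in H$, neither $g$ nor any $g'+t_i$ is in $C$.
\item $H\notin\cH(g)$ and $H\notin\cH(v)$. Then $g\notin C$, and $g'+t_i\in C$ for at most one $i$.
\end{itemize}
So each $C$ distinguishes $g$ from $g'+t_i$ for at most one $i$. Since $|\cC|\le\mu$, some $i$ works for all $C$.
\end{proof}

Now let $N$ be affine. Fix $0\in N$, give $N$ the group structure of Fact~\ref{fact_affine}, and let $G:=N^\kappa$. Identify $G\times G$ with $G$ by concatenation. Let $\cC_0$ be the family of nonempty solution sets in $G$ of single equations; these are cosets. Recursively, let $\cC_\gamma$ consist of the members of $\cC_0$ and the first projections of members of $\cD_\beta$ for $\beta<\gamma$. Then $|\cC_\gamma|\le\beth_\gamma(\kappa)$. Let $\cD_\gamma$ and $T_\gamma$ be given by Lemma~\ref{lem_cosets} for $\cC_\gamma$ and $\mu=\beth_\gamma(\kappa)$. By that lemma and induction on $\gamma$,
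\begin{equation}\label{eq_QE}
\text{if $w$ and $w'$ lie in the same members of $\cC_\gamma$, then }w\equiv_\gamma w'.
\end{equation}
Put $0$ and all members of $\cD_\alpha$ and $T_\alpha$ into $p$.

By Fact~\ref{fact_affine}, $X=W+B$. If homomorphisms $f$ on $W$ and $g$ on $B$ agree on $W\cap B$, then $a+b\mapsto f(a)+g(b)$ is a well-defined homomorphism on $X$, where the target is given the zero $f(0)$. So $X$ is the pushout.

Let $y\in X^\kappa$ and $z\in N^\kappa$, and write $y=a+b$ with $a\in W^\kappa$ and $b\in B^\kappa$. Note that $W^\kappa=\fW\cap G$ and $B^\kappa=\fN\cap G$. Take $D\in\cD_\alpha$ containing $(y,z)$ as in Lemma~\ref{lem_cosets}, with $w=w'=y$, and let $H$ be its underlying subgroup. Since $W,b,D\in\fN$, elementarity of $\fN$ gives $a_0\in W^\kappa$ and $z_0\in B^\kappa$ with $(a_0+b,z_0)\in D$. Then $(a-a_0,z-z_0)\in H$. Since $a-a_0$ and $H$ are in $\fW$, elementarity of $\fW$ gives $z_1\in W^\kappa$ with $(a-a_0,z_1)\in H$. Therefore $(y,z_0+z_1)\in D$. By the choice of $D$ and \eqref{eq_QE}, there is a $t\in T_\alpha\subseteq W^\kappa$ with
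\[
(y,z)\equiv_\alpha(y,z_0+z_1+t).
\]
As $z_0+z_1+t\in X^\kappa$, this shows that $X$ is $(\kappa,\alpha)$-elementary.

\subsection{The linear unary case}

An equation in $N$ is a finite conjunction of equations between arrows applied to coordinates. So we may replace $N$ by the sorted algebra $M:=N_1\sqcup\dots\sqcup N_k$, which we put into $p$, and take $W=\fW\cap M$ and $B=\fN\cap M$. Then $X=W\cup B$, and this is the pushout. For elementarity we use connected components, as Mustafin~\cite{Mustafin} did. The following is proved by induction on $\alpha$, answering each move separately in each piece.

\begin{fact}\label{fact_glue}
Suppose the sorted unary algebras $A$ and $A'$ are unions of subalgebras $A_i$ and $A'_i$ ($i\in I$), and that in both families any two pieces meet in the same subalgebra, listed by the tuple $y$. If $(A_i,y,w_i)\equiv_\alpha(A'_i,y,w'_i)$ for all $i$, and the $w_i$ have total length at most $\kappa$, then $(A,y,(w_i)_i)\equiv_\alpha(A',y,(w'_i)_i)$.
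\end{fact}

Let $y$ be a tuple from $X$ and $z$ a tuple from $M$. We may assume that $y$ lists a subalgebra $Y$ containing the values of all constant arrows. Put
\[
Y_1:=Y\cap W,\qquad Y_2:=Y\cap B,\qquad Y_0:=Y_1\cap Y_2,
\]
and let $y_1\in\fW$ and $y_2\in\fN$ list $Y_1$ and $Y_2$. The values of constant arrows lie in $Y_0$. Write $\langle x\rangle$ for the subalgebra generated by $x$. By linearity,
\begin{equation}\label{eq_linear}
\text{if }u,u'\in\langle x\rangle\setminus Y_0,\text{ then }u\in\langle u'\rangle\text{ or }u'\in\langle u\rangle.
\end{equation}
Hence $\langle x\rangle\cap\langle x'\rangle\not\subseteq Y_1$ defines an equivalence relation on $M\setminus Y_1$. Call its classes \emph{components}. For each component $C$, the set $C\cup Y_1$ is a subalgebra. Let $U$ be the union of the at most $\kappa$ components that meet $Y$. Then
\[
U=\{x\in M:\langle x\rangle\text{ meets }Y\setminus W\}.
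\]
So $U$ is disjoint from $W$. Also $U\in\fN$, because $Y\setminus W$ is a subset of $\fN$ of size at most $\kappa$.

Let $M_1:=M\setminus U$ and $M_2:=U\cup Y_0$. Then $M_1$ is a subalgebra containing $W$, and $Y_2\subseteq M_2\in\fN$. The set $M_2$ is also a subalgebra. To see this, suppose $x\in U$ and $u'\in\langle x\rangle\setminus M_2$; then $u'\in Y_1\setminus B$. Choose $u\in\langle x\rangle\cap(Y\setminus W)$, so that $u\in B\setminus W$. Neither of $u,u'$ generates the other, contradicting \eqref{eq_linear}. Thus $M$ is the union of the subalgebras $M_1$ and $M_2$, which meet in $Y_0$.

We claim that
\begin{equation}\label{eq_absorb}
(M,y_1,w)\equiv_\alpha(M_1,y_1,w)\quad\text{for every tuple $w$ from }M_1.
\end{equation}
Call components $C$ and $C'$ \emph{similar} if $(C\cup Y_1,y_1)\equiv_\alpha(C'\cup Y_1,y_1)$. This relation is an element of $\fW$ and has at most $\chi$ classes, so each class is in $\fW$. A class of size at most $\chi$ is a subset of $\fW$, and then all its members meet $W$. So each component contained in $U$ is similar to more than $\chi$ others. There is therefore a similarity-preserving bijection, from the set of all components onto the set of components contained in $M_1$, that fixes those met by $w$. Fact~\ref{fact_glue} gives \eqref{eq_absorb}.

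Split $z$ into a tuple $z_1$ from $M_1$ and a tuple $z_2$ from $U$. Since $\equiv_\alpha$ has at most $\chi$ classes, elementarity gives $z_1'\in\fW$ and $z_2'\in\fN$ with
\[
(M,y_1,z_1)\equiv_\alpha(M,y_1,z_1')\qquad\text{and}\qquad(M_2,y_2,z_2)\equiv_\alpha(M_2,y_2,z_2').
\]
By \eqref{eq_absorb}, the first equivalence also holds with $M_1$ in place of $M$. Applying Fact~\ref{fact_glue} to $M=M_1\cup M_2$ gives $(M,y,z_1,z_2)\equiv_\alpha(M,y,z_1',z_2')$. The entries of $z_1'$ and $z_2'$ lie in $X$. This completes the proof of Theorem~\ref{thm_factoring}.

\section{Stability and elementary factoring}\label{sec_stability}

The next lemma also follows, with another bound on $\alpha$, from the definability results of Shelah and Villaveces~\cite{SV}. We include a direct proof.

\begin{lemma}\label{lem_strong}
Let $\cK$ be an AEC of algebras with L\"owenheim-Skolem number $\kappa$. There is an $\alpha<(2^\kappa)^+$ such that every $(\kappa,\alpha)$-elementary subalgebra of a model $N\in\cK$ is a strong submodel of $N$.
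\end{lemma}

\begin{proof}
Call a model \emph{small} if it has size at most $\kappa$. A pair $C\subseteq D$ of small models of $\cK$, with $C$ a subalgebra of $D$, is \emph{bad} if $C\lek D$ fails. A pair $(C_1,D_1)$ of small models \emph{succeeds} $(C,D)$ if
\[
C\subseteq D\subseteq C_1\subseteq D_1,\qquad C\lek C_1,\qquad D\lek D_1 .
\]
By coherence, a successor of a bad pair is bad. There is no infinite sequence of successive bad pairs $(C_n,D_n)$: the common union of the two chains would be a strong extension of both $C_0$ and $D_0$, giving $C_0\lek D_0$. So bad pairs have an isomorphism-invariant ordinal rank that decreases on passing to a successor. There are at most $2^\kappa$ isomorphism types, so all ranks are below some $\xi<(2^\kappa)^+$. Let $\alpha:=2\cdot\xi$.

Fix $N\in\cK$. We prove the following by induction on $\rho$. \emph{If $c^*$ lists a small $C^*\lek N$, $c$ lists $C$, $c\equiv_{2\cdot\rho+2}c^*$, and $C\subseteq D\lek N$ with $D$ small, then $(C,D)$ is not a bad pair of rank $\rho$.}

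Suppose it is, and let $d$ list $D$. Choose $d^*$ with $(c,d)\equiv_{2\cdot\rho+1}(c^*,d^*)$. Let $e^*$ list a small $C_1^*\lek N$ containing the entries of $c^*$ and $d^*$, and choose $e$ with $(c,d,e)\equiv_{2\cdot\rho}(c^*,d^*,e^*)$. Then $e$ lists a subalgebra $C_1\supseteq D$, and the pair $(C,C_1)$ is isomorphic to $(C^*,C_1^*)$. So $C\lek C_1$. Take a small $D_1\lek N$ containing $C_1$. Then $(C_1,D_1)$ succeeds $(C,D)$, so it is bad of some rank $\rho'<\rho$. Since $2\cdot\rho'+2\le2\cdot\rho$, this contradicts the induction hypothesis.

It follows that a tuple which is $\equiv_\alpha$-equivalent to a list of a small strong submodel of $N$ itself lists a strong submodel. Now let $X$ be $(\kappa,\alpha)$-elementary in $N$, and let $y\in X^\kappa$. Let $z$ list a small strong submodel containing the entries of $y$, and choose $z'\in X^\kappa$ with $(y,z)\equiv_\alpha(y,z')$. Then $z'$ lists a strong submodel of $N$ that contains the entries of $y$ and lies inside $X$. So $X$ is a directed union of strong submodels of $N$, and $X\lek N$.
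\end{proof}

The counting argument below is adapted from the proof of~\cite[Theorem 5.2]{Cox}.

\begin{lemma}\label{lem_count}
Suppose $\cV$ has elementary factoring, $\kappa\ge|\cL|$, $\chi=\beth_{\alpha+1}(\kappa)$, and $\lambda^\chi=\lambda$. Let $N\in\cV$, and let $M\subseteq N$ have size at most $\lambda$. Then each $a\in N^\kappa$ lies in a $(\kappa,\alpha)$-elementary subalgebra $X_a\supseteq M$, in such a way that the pairs $(X_a,a)$ fall into at most $\lambda$ isomorphism classes over $M$.
\end{lemma}

\begin{proof}
Take $p$ as in Definition~\ref{def_factoring}. Note that $\chi^\kappa=\chi$ and $\lambda^\kappa=\lambda\ge2^\chi$. Choose a $\le\!\kappa$-closed $\fW\prec H_\theta$ of size $\lambda$ including $p\cup M$, and let $W:=\fW\cap N$. For each $a$, choose a $\le\!\kappa$-closed $\fN_a\prec H_\theta$ of size $\chi$ including $p\cup\{W\}$ and the entries of $a$. Let $B_a:=\fN_a\cap N$, and let $X_a$ be generated by $W\cup B_a$. Then $X_a$ is $(\kappa,\alpha)$-elementary. Since it is a pushout, the isomorphism type of $(X_a,a)$ over $W$ is determined by the set $W\cap B_a$ and the isomorphism type of $(B_a,a)$ over that set. There are at most $\lambda^\chi\cdot2^\chi=\lambda$ possibilities.
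\end{proof}

\section{Proof of Theorem \ref{thm_main}}

Theorem~\ref{thm_structure} gives \eqref{it_nip}$\implies$\eqref{it_dec}, and Theorem~\ref{thm_factoring} gives \eqref{it_dec}$\implies$\eqref{it_fact}.

\eqref{it_fact}$\implies$\eqref{it_aec}: Let $\cK$ have L\"owenheim-Skolem number $\kappa$, and take $\alpha$ from Lemma~\ref{lem_strong}. Then $\beth_{\alpha+1}(\kappa)<\beth_{(2^\kappa)^+}$, so Lemma~\ref{lem_count} applies to any $\lambda$ with $\lambda^{\beth_{(2^\kappa)^+}}=\lambda$. Suppose $M\lek N$ and $|M|=\lambda$. By Lemma~\ref{lem_strong} and coherence, $M\lek X_a\lek N$ for every $a$. So an isomorphism $(X_a,a)\simeq(X_b,b)$ over $M$ shows that $a$ and $b$ have the same Galois type over $M$ in $N$. Hence $\cK$ is almost $\lambda$-stable.

\eqref{it_fact}$\implies$\eqref{it_inf}: Choose $\kappa\ge|\cL|$ and $\alpha$ so that each formula of $\Delta$ is in $L_{\infty,\kappa^+}$, has at most $\kappa$ free variables, and has quantifier rank at most $\alpha$. Let $\chi:=\beth_{\alpha+1}(\kappa)$ and apply Lemma~\ref{lem_count}. If $(X_a,a)\simeq(X_b,b)$ over $M$, then by \eqref{eq_TV} the tuples $a$ and $b$ have the same $\Delta$-type over $M$ in $N$.

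Each of \eqref{it_aec} and \eqref{it_inf} implies \eqref{it_nip}: Suppose $\varphi(\bar x,y)\in L_{\infty,\omega}$ has the Independence Property. Let $\Delta$ be the fragment it generates, and let $\cK$ be the AEC consisting of all of $\cV$, ordered by $\Delta$-elementary substructure. Given $\lambda\ge|\Delta|$, take $A$, $\bar a_i$ and $b_j$ for the membership relation $\Gamma\subseteq\lambda\times\wp(\lambda)$. Choose $M\lek A$ of size $\lambda$ containing all the $\bar a_i$. The $b_j$ realize $2^\lambda$ different $\varphi$-types over $M$. Strong embeddings preserve $\varphi$ and $\neg\varphi$, so their Galois types are different as well. Thus \eqref{it_aec} and \eqref{it_inf} both fail.

Finally, if $\cV$ is not decomposable, then Theorem~\ref{thm_structure} provides such a $\varphi$ in $L_{|\cL|^+,\omega}$. In that case $|\Delta|=|\cL|$, which gives the last sentence of the theorem.

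\section{Proof of Corollary \ref{cor_main}}

\textbf{Classes with amalgamation:} By amalgamating along a chain, any set of Galois types over $M$ can be realized in one strong extension of $M$. So almost $\lambda$-stability implies $\lambda$-stability, and Theorem~\ref{thm_main} applies.

\textbf{The $S$-Act case:} If $S$ is linearly ordered, then $S$-Act is decomposable, and both conclusions follow from Theorem~\ref{thm_main} and the previous paragraph. If it is not, then the AEC of all $S$-acts with pure embeddings has amalgamation and is not stable, by Feigert, Herden and Mazari-Armida~\cite{FHM}. So both conclusions fail.

\textbf{The example:} For a nonempty set $Z$, give $Z^\omega$ binary operations $e_n$ ($n<\omega$), where $e_n(x,y)$ agrees with $x$ at coordinate $n$ and with $y$ elsewhere. Let $\cV$ be the variety generated by these algebras. Its identities say that the $e_n$ select disjoint factors of a product decomposition. So the reduct of any member to $e_0,\dots,e_{n-1}$ is a product of $n+1$ sets with coordinate-selecting operations. Such a structure is interpretable in $n+1$ disjoint pure sets, and is therefore stable. A first-order formula mentions only finitely many $e_n$, so every member of $\cV$ has a stable theory.

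On the other hand, let $I$ and $J$ be disjoint and $\Gamma\subseteq I\times J$. Consider the sequences in $(I\cup J)^\omega$ that differ in finitely many places from a constant sequence, or from a sequence $(i,j,i,j,\dots)$ with $(i,j)\in\Gamma$. They form a subalgebra, in which the formula
\[
\exists w\ \Big(\bigwedge_{n\text{ even}}e_n(x,w)=w\ \wedge\bigwedge_{n\text{ odd}}e_n(y,w)=w\Big)
\]
holds of the constant sequences with values $i\in I$ and $j\in J$ exactly when $(i,j)\in\Gamma$. So this formula has the Independence Property, and by Theorem~\ref{thm_main} some AEC of $\cV$-algebras is not almost stable.

\begin{remark}
The word ``almost'' cannot be removed from Theorem~\ref{thm_main}, because of the unstable AECs of abelian groups in~\cite{PS}. We do not know whether restricting clause~\eqref{it_aec} to classes with amalgamation characterizes the same varieties. By Corollary~\ref{cor_main}, it does among the varieties $S$-Act.
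\end{remark}

\end{document}
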